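# Linear SPDEs with singular lower order coefficients: the optimal size condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyöngy and Krylov solved linear parabolic SPDEs in $L_p$ and $W^1_p$ when the lower order coefficients satisfy a Morrey condition at each fixed time. We replace this by a single pathwise space-time condition and show that, up to a constant factor, no weaker condition on the size of the coefficients gives the energy estimate. The condition admits random coefficients in parabolic Morrey classes, and equations that are not coercive at any time. The $L_p$ theorem holds in every dimension, with dimension-free constants, and gives strong continuity in $L_p$. The main tool is a trace inequality for Itô processes with a random weight.

## 1. Introduction

On $Q=(0,T)\times\mathbb R^d$ we consider the Cauchy problem, with initial value $u_0$, for

$$du=\big[D_i(a^{ij}D_ju+\beta^iu+\mathfrak f^i)+b^iD_iu+cu+f+g\big]dt+(\sigma^{ik}D_iu+\nu^ku+h^k)\,dw^k. \tag{1}$$

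**Known results for SPDEs.** Building on Krylov's a priori estimates [K1], Gyöngy and Krylov proved solvability of (1) in $L_p$ [GK, Theorems 7.1, 9.1] and in $W^1_p$ [GK, Theorems 8.1, 8.2, 9.2], for $d\ge3$ and $p\ge2$. For $p>2$ they obtain weak continuity in these spaces. Each singular coefficient is the sum of a function with small spatial Morrey norm, uniformly in $(\omega,t)$, and a function bounded in $x$. This hypothesis is used through the fixed-time inequality

$$\int V_t\varphi^2\,dx\le\theta\big(\|D\varphi\|_2^2+\lambda_t\|\varphi\|_2^2\big),\qquad \varphi\in W^1_2, \tag{2}$$

where $V=|b|^2+|\beta|^2+|c|+|\nu|^2$, $\theta$ is small and $\lambda\in L_1(0,T)$.

Bechtel, Germ and Veraar [BGV] extended the Hilbert space theory to terms that are singular in time and act between interpolation spaces of a Gelfand triple. For the degenerate stochastic transport equation, Ladyzhenskaya–Prodi–Serrin drifts are treated in [BFGM] and form-bounded drifts in [KSS]. All these works control the coefficients on each time slice.

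**Known deterministic results.** Without noise, space-time conditions are available. Auscher and Egert [AE] allow mixed Lorentz spaces. Krylov [K3] proved a priori $L_p$ estimates for $p\in\{2,8,12,\dots\}$, with $b,\beta$ in parabolic Morrey classes of exponent greater than 2. For $a=I$, Kinzebulatov [Ki] allows drifts of Morrey exponent greater than 1, working outside the energy class.

These arguments use Duhamel's formula or half a derivative in time, and neither transfers directly to (1). A random weight cannot be moved inside the Itô isometry, and Brownian paths do not belong to $H^{1/2}$.

**What is new.** Theorems 1 and 2 solve (1) in $L_p$ and $W^1_p$ under a pathwise bound on a Birman–Schwinger form of the heat operator. They contain the five theorems of [GK] cited above, and they admit random parabolic Morrey coefficients of any exponent greater than 2. Theorem 3 shows that the bound is necessary, up to a constant, for each of $b,\beta,c,\nu$ separately. We do not determine the best constant, and we do not consider degenerate equations or conditions that exploit cancellation.

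## 2. Results

Let $d,m\ge1$, and let $w^k$ be independent Wiener processes relative to a complete filtration. All coefficients and free terms are predictable random fields, $u_0$ is $\mathcal F_0$-measurable, and pointwise relations hold almost everywhere. We write $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$ for the norms of $L_p(\mathbb R^d)$ and $W^1_p(\mathbb R^d)$. The norm and scalar product of $L_2(Q)$ are $\|\cdot\|_Q$ and $\langle\cdot,\cdot\rangle$.

The unknown $u$ is $\mathbb R^m$-valued. The coefficients $a^{ij},\sigma^{ik},b^i$ are real, and $\beta^i,c,\nu^k$ are $m\times m$ matrices. We denote by $|\beta|,|c|,|\nu|$ the operator norms; for example, $|\nu|^2=\sup_{|\xi|=1}\sum_k|\nu^k\xi|^2$. Throughout, for some $\delta\in(0,1]$,

$$|a\xi|\le\delta^{-1}|\xi|,\qquad(2a^{ij}-\sigma^{ik}\sigma^{jk})\xi^i\xi^j\ge\delta|\xi|^2,\qquad\xi\in\mathbb R^d. \tag{3}$$

Set

$$M_p=|b|^2+p^2|\beta|^2+p|c|+p^2|\nu|^2 .$$

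A *solution* is an adapted $L_2$-continuous process that satisfies (1) when tested against $C_0^\infty(\mathbb R^d)$ and has $\int_Q(|Du|^2+M_2|u|^2)<\infty$ a.s. Under (2) the condition on $M_2|u|^2$ is automatic, so this agrees with the definition in [GK].

For $0\le\lambda\in L_1(0,T)$ put

$$\Lambda_t=\int_0^t\lambda_s\,ds,\qquad (G_\lambda\eta)_t=\int_0^te^{\Lambda_s-\Lambda_t}e^{(t-s)\Delta}\eta_s\,ds .$$

For a finite Borel function $V\ge0$ on $Q$, let $[V]_\lambda\in[0,\infty]$ be the least constant such that

$$\int_QV\varphi\;G_\lambda(V\varphi)\le[V]_\lambda\int_QV\varphi^2\qquad\text{for all Borel }\varphi\ge0. \tag{4}$$

A *control* is a pair of predictable functions $V=V_t(\omega,x)\ge0$ and $\lambda=\lambda_t(\omega)\ge0$ such that $\Lambda_T$ is bounded and $[V]_\lambda\le1$ a.s. Given a control, put

$$R^2=|\mathfrak f|^2+|h|^2+\frac{|f|^2}{V+\lambda}\qquad(0/0=0),$$

$$I_p=E\|u_0\|_p^p+E\Big(\int_0^Te^{-2\Lambda_t}\|R_t\|_p^2dt\Big)^{p/2}+E\Big(\int_0^Te^{-\Lambda_t}\|g_t\|_pdt\Big)^p .$$

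**Theorem 1.** *There is $\kappa=\kappa(\delta)\in(0,1]$ with the following property. Let $p\ge2$, let $(V,\lambda)$ be a control with*

$$M_p\le\kappa V, \tag{5}$$

*and let $I_2+I_p<\infty$. Then (1) has a unique solution. It is strongly continuous in $L_p$, and*

$$E\sup_{t\le T}e^{-p\Lambda_t}\|u_t\|_p^p+E\int_Qe^{-p\Lambda}\big(|u|^{p-2}|Du|^2+(V+\lambda)|u|^p\big)\le N(\delta,p)\,I_p. \tag{6}$$

**Theorem 2.** *Let $m=1$, $p\ge2$, $\beta=\mathfrak f=0$ and $c=c_1+c_2$. Let $a,\sigma,\nu,c_2$ belong to $W^1_{1,\rm loc}$ in $x$. Suppose that, for a control $(V,\lambda)$ and some $K\ge1$,*

$$p^2\big(|Da|^2+|D\sigma|^2+|b|^2+|\nu|^2\big)+p|c_2|\le\frac{\kappa}{16d}V,\qquad |c_1|^2+|D\nu|^2+|Dc_2|\le KV. \tag{7}$$

*There are constants $\lambda_0,N$, depending only on $d,\delta,p,K$, such that the following holds with $\tilde\Lambda_t=\Lambda_t+\lambda_0t$. If*

$$I_q'=E\|u_0\|_{1,q}^q+E\Big(\int_0^Te^{-2\tilde\Lambda}(\|f\|_q^2+\|h\|_{1,q}^2)dt\Big)^{q/2}+E\Big(\int_0^Te^{-\tilde\Lambda}\|g\|_{1,q}dt\Big)^q$$

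*is finite for $q=2$ and $q=p$, then (1) has a unique solution. It is strongly continuous in $W^1_2\cap W^1_p$, and*

$$E\sup_{t\le T}e^{-p\tilde\Lambda_t}\|u_t\|_{1,p}^p+E\int_Qe^{-p\tilde\Lambda}\Big(|Du|^{p-2}|D^2u|^2+(V+\lambda+1)(|u|^p+|Du|^p)\Big)\le NI_p' .$$

Unlike in [GK], no smallness is required of $c_1$, $D\nu$ or $Dc_2$.

**Theorem 3 (necessity).** *Let $V\ge0$ be finite and nonrandom. Let $m=1$, $a=I$ and $\sigma=f=g=h=0$. Choose one of $b,\beta,c,\nu$ and set the other three equal to zero. Suppose that, for some constant $A$,*

$$E\|u_T\|_2^2+E\|Du\|_Q^2\le A\big(2\|u_0\|_2^2+\|\mathfrak f\|_Q^2\big) \tag{8}$$

*for all nonrandom $u_0,\mathfrak f$, whenever the chosen coefficient is nonrandom, bounded, and satisfies $|b|^2+|\beta|^2+|c|+|\nu|^2\le V$. Then $[V]_0\le3A+1$.*

Together with Theorem 1 this gives a characterization. *The energy estimate holds uniformly over all coefficients dominated by some positive multiple of $V$ if and only if $[V]_0<\infty$.*

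## 3. The quantity $[V]_\lambda$

**Lemma 4.**

(a) *We have $[V]_\lambda=\sup\int_QVz^2$, where $z$ ranges over the solutions of*
$$\partial_tz=\Delta z-\lambda z+\operatorname{div}F+\sqrt\lambda F^0,\qquad 2\|z_0\|_2^2+\|F\|_Q^2+\|F^0\|_Q^2\le1 .$$

(b) *The quantity $[V]_\lambda$ is homogeneous, increasing and countably subadditive in $V$, and decreasing in $\lambda$. It does not increase when $V$ is convolved in $x$ with a probability density. If it is finite, $V$ is integrable on bounded subsets of $Q$.*

(c) *If (2) holds for almost all $t$, then $[V]_\lambda\le\theta$.*

(d) *Let $1<s\le(d+2)/2$ and $r_0\in(0,\infty]$, and extend $V$ by zero. Suppose that*
$$r^2\Big(\frac1{|C|}\int_CV^s\Big)^{1/s}\le\hat V$$
*for all cylinders $C=(t,t+r^2)\times B_r(x)$ with $r\le r_0$. Then $[V]_{r_0^{-2}}\le N(d,s)\hat V$.*

*Proof.* (a) For $\eta\in L_2(Q)$, the function $y=G_\lambda^*\eta$ solves $-\partial_ty=\Delta y-\lambda y+\eta$ with $y_T=0$. Integration by parts gives

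$$\langle\eta,G_\lambda\eta\rangle=\tfrac12\|y_0\|_2^2+\|Dy\|_Q^2+\|\sqrt\lambda y\|_Q^2, \tag{9}$$

$$\langle\eta,z\rangle=(y_0,z_0)-\langle Dy,F\rangle+\langle\sqrt\lambda y,F^0\rangle .$$

Hence $\sup_z\langle\eta,z\rangle^2=\langle\eta,G_\lambda\eta\rangle$. For bounded $V$, put $\eta=\sqrt Vk$ and take the supremum over $\|k\|_Q\le1$. Since $G_\lambda$ has a nonnegative kernel, we may restrict to $k\ge0$, and (a) follows. For general $V$, both sides of (a) are the increasing limits of their values at $V1_{V\le n}$.

(b) Monotonicity in $\lambda$ follows from (4). The rest follows from (a), because the set of functions $z$ is invariant under translations in $x$. For local integrability, take a Gaussian $z_0$ and $F=F^0=0$.

(c) We may assume that $V$ is bounded. Take $\eta=\sqrt Vk$. By (2) and (9),
$$\langle\eta,y\rangle\le\|k\|_Q\|\sqrt Vy\|_Q\le\|k\|_Q\big(\theta\langle\eta,y\rangle\big)^{1/2}.$$

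(d) We use the parabolic Adams theorem [K2, Theorem 4.1]; see also [K3, Section 3]. After a dilation in $x$, it says that if the hypothesis holds with $r_0=\infty$, then $\sqrt V(\pm\partial_t-\Delta)^{-1/2}$ has norm at most $N\hat V^{1/2}$ on $L_2(\mathbb R^{d+1})$. Composing one of these operators with the adjoint of the other gives $\|\sqrt VG_0\sqrt V\|\le N\hat V$. This settles the case $r_0=\infty$.

If $r_0<\infty$, scale to $r_0=1$ and split $\mathbb R^{d+1}$ into unit cubes $C_\alpha$, $\alpha\in\mathbb Z^{d+1}$. Consider the blocks $1_{C_\alpha}\sqrt VG_1\sqrt V1_{C_{\alpha'}}$.

If the two cubes touch or coincide, $V1_{C_\alpha\cup C_{\alpha'}}$ satisfies the hypothesis for all $r$ with constant $N\hat V$. The block then has norm at most $N\hat V$.

Otherwise the kernel of $G_1$ is at most $Ne^{-|\alpha-\alpha'|/N}$ on $C_\alpha\times C_{\alpha'}$. Since $\int_{C_\alpha}V\le N\hat V$, the block has norm at most $N\hat Ve^{-|\alpha-\alpha'|/N}$. Summing over $\alpha-\alpha'$ proves (d). ∎

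## 4. A trace inequality for Itô processes

Call an adapted $L_2$-continuous process $y$ *regular* if $dy=(D_iF^i+J)dt+H^kdw^k$ and

$$E\Big[\sup_t\|y_t\|_2^2+\|Dy\|_Q^2+\|F\|_Q^2+\|H\|_Q^2+\Big(\int_0^T\|J\|_2dt\Big)^2\Big]<\infty .$$

Let $\Psi\in C^2$ satisfy $\Psi(0)=0$ and $\Psi'(0)=0$. Suppose that $\Psi''$ is bounded on a closed convex set containing $0$ and the values of $y$. Then

$$d\int\Psi(y)\,dx=\int\Big[-\Psi''(D_iy,F^i)+\Psi'J+\tfrac12\Psi''(H^k,H^k)\Big]dx\,dt+\int\Psi'H^k\,dx\,dw^k, \tag{10}$$

and the last term is a martingale.

This is the usual Itô formula (compare [K4]). To obtain it, mollify $y$ in $x$, apply the finite-dimensional formula at each $x$, and integrate. The mollified process $y^\varepsilon$ stays in the convex set. One can pass to the limit because $\Psi'(y_t^\varepsilon)\to\Psi'(y_t)$ boundedly in $L_2$, and $\Psi''(y^\varepsilon)\to\Psi''(y)$ boundedly and locally in measure. The martingale property follows from $E\big[\sup_t\|y_t\|_2\,\|H\|_Q\big]<\infty$.

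Let $\rho\in C^2(\mathbb R^m)$ be convex and nonnegative, with $\rho(0)=0$ and with $\rho'$ and $\rho\rho''$ bounded. Put $\Phi=\rho^2$ and

$$|\xi|_u^2=\Phi''(u)(\xi,\xi)=2(\rho'(u)\xi)^2+2\rho(u)\rho''(u)(\xi,\xi). \tag{11}$$

For families such as $(D_iu)$, $(F^i)$ and $(H^k)$, the squares are summed over the index. Both terms in (11) are nonnegative. In particular,

$$|\Phi'(u)\xi|^2\le2\Phi(u)|\xi|_u^2 . \tag{12}$$

**Lemma 5.** *Let $(V,\lambda)$ be a control, and let $u$ be regular with $du=(D_iF^i+J-\lambda u)dt+H^kdw^k$. Then*

$$E\int_QV\Phi(u)\le2E\int\Phi(u_0)\,dx+2E\int_Q\big(|Du|_u^2+|F|_u^2+|H|_u^2+|\Phi'(u)J|\big).$$

The proof compares $\rho(u)$ with a heat potential. This idea comes from the obstacle problem; see Pierre [P] and, for SPDEs, Denis, Matoussi and Zhang [DMZ]. Here the potential is generated by the weight $V$ itself.

*Proof.* By monotone convergence we may assume that $V$ is bounded. Put

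$$U=\rho(u),\qquad v=\tfrac12G_\lambda(VU).$$

The process $v$ is nonnegative, adapted and regular, with $\partial_tv=\Delta v-\lambda v+\frac12VU$ and $v_0=0$. By (4), almost surely $\int_QVUv\le\frac12\int_QVU^2$. Therefore

$$\int_QVU^2\le2\int_QVU(U-v)_+ . \tag{13}$$

For $j\ge1$, let $\chi\in C^2(\mathbb R)$ vanish on $(-\infty,0]$ and satisfy $\chi''(r)=2\min(jr_+,1)$. Then $0\le\chi''\le2$ and $0\le\chi'(U-v)\le2U$. So $\Psi(u,v)=\chi(\rho(u)-v)$ has bounded second derivatives on $\mathbb R^m\times[0,\infty)$, and (10) applies to $(u,v)$.

Write $Z_i=D_i(U-v)$. The drift integrand in (10) is $-\frac12\chi'VU$ plus the five terms on the left below, which we bound using (11):

$$\begin{aligned}
-\chi''Z_i\big(Z_i+\rho'(F^i-D_iu)\big)&\le\tfrac14\chi''|\rho'(F-Du)|^2\le\tfrac12\big(|F|_u^2+|Du|_u^2\big),\\
-\chi'\rho''(D_iu,F^i)&\le\tfrac12\big(|F|_u^2+|Du|_u^2\big),\\
\tfrac12\chi''|\rho'H|^2+\tfrac12\chi'\rho''(H^k,H^k)&\le\tfrac12|H|_u^2,\\
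\chi'\rho'J&\le|\Phi'J|,\\
-\lambda\chi'\cdot(\rho'(u)u-v)&\le0 .
\end{aligned}$$

The last line holds because $\rho'(u)u\ge U$ by convexity, and $\chi'=0$ unless $U>v$.

Since $\chi\ge0$ and $\chi(U_0)\le\Phi(u_0)$, taking expectations gives

$$\tfrac12E\int_Q\chi'(U-v)\,VU\le E\int\Phi(u_0)\,dx+E\int_Q\big(|Du|_u^2+|F|_u^2+|H|_u^2+|\Phi'J|\big).$$

As $j\to\infty$ we have $\frac12\chi'(r)\uparrow r_+$. Now apply (13). ∎

## 5. The estimate for bounded coefficients

We use the following standard fact; see [GK, Theorems 3.1 and 5.1]. If $b,\beta,c,\nu$ are bounded, $I_2<\infty$ and $f\in L_2(\Omega\times Q)$, then (1) has a regular solution. It is unique, also up to any stopping time. It satisfies the usual $L_2$ energy estimate, with a constant depending on $\delta$, $T$ and the bounds of the coefficients.

**Proposition 6.** *There is $\kappa_0=\kappa_0(\delta)\in(0,1]$ such that this solution satisfies (6) whenever $p\ge2$ and $M_p\le\kappa_0V$ for a control $(V,\lambda)$.*

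*Proof.* Assume $I_p<\infty$. Multiply $u$ and the free terms by $e^{-\Lambda}$, keeping the notation. Then $du=(D_iF^i+J-\lambda u)dt+H^kdw^k$, where

$$F^i=a^{ij}D_ju+\beta^iu+\mathfrak f^i,\quad J=b^iD_iu+cu+f+g,\quad H^k=\sigma^{ik}D_iu+\nu^ku+h^k .$$

*Step 1: approximation of $|u|^p$.* Let $q=p/2$ and $n\ge1$. Define $\psi$ on $[0,\infty)$ by $\psi(0)=0$ and

$$\psi'(r)=qr^{q-1}\frac{nr}{1+nr}\Big(1+\frac rn\Big)^{1-q}.$$

Then $\psi'$ is bounded, $\psi(r)\uparrow r^q$ as $n\to\infty$, and

$$\frac{r\psi''}{\psi'}=\frac{q-1}{1+r/n}+\frac1{1+nr}\in[0,q].$$

Integrating gives $\psi\le r\psi'\le p\psi$. The functions $\psi''$ and $\psi'/r$ have the same finite limit at $0$, so $\rho(u)=\psi(|u|)$ is $C^2$. It is convex, and $\rho|\rho''|\le q(\psi')^2$ is bounded. Thus Lemma 5 applies.

The eigenvalues of $\Phi''$ are $2(\psi')^2+2\psi\psi''$ and, if $m>1$, $2\psi\psi'/r$. Hence

$$\Phi\le|u|^p,\qquad\Phi'(u)u\ge2\Phi,\qquad|\Phi'|\le\frac{2p\Phi}{|u|},\qquad\frac{2\Phi}{|u|^2}|\xi|^2\le|\xi|_u^2\le\frac{3p^2\Phi}{|u|^2}|\xi|^2, \tag{14}$$

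where the quotients are $0$ at $u=0$.

*Step 2: energy inequality.* In Steps 2 and 3, $N$ depends only on $\delta$ unless indicated otherwise. Put

$$\mathcal E=|Du|_u^2,\qquad\mathcal D=\mathcal E+(V+\lambda)\Phi,\qquad\Theta=|\beta u+\mathfrak f|_u^2+|\nu u+h|_u^2+|\Phi'J| .$$

Apply (3) to each of the $m$ components of $(\Phi'')^{1/2}Du$ and use Young's inequality. This gives

$$-\Phi''(D_iu,F^i)+\tfrac12|H|_u^2+\Phi'J\le-\tfrac\delta4\mathcal E+N\Theta,\qquad|F|_u^2+|H|_u^2\le N(\mathcal E+\Theta).$$

By (10),

$$\int\Phi(u_t)\,dx+\int_0^t\!\!\int\big(\tfrac\delta4\mathcal E+2\lambda\Phi\big)\le\|u_0\|_p^p+N\int_Q\Theta+\mathfrak m_t, \tag{15}$$

where $\mathfrak m_t=\int_0^t\int\Phi'H^kdx\,dw^k$. Take expectations at $t=T$ and combine the result with Lemma 5. For some $N_1=N_1(\delta)$ we get

$$E\int_Q\mathcal D\le N_1\Big(E\|u_0\|_p^p+E\int_Q\Theta\Big). \tag{16}$$

The right side is finite because the coefficients and $\Phi''$ are bounded.

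*Step 3: absorption.* By (12), (14) and $M_p\le\kappa_0V$,

$$\begin{aligned}
|\beta u+\mathfrak f|_u^2+|\nu u+h|_u^2&\le6\kappa_0V\Phi+6p^2\Phi^{1-2/p}R^2,\\
|\Phi'b^iD_iu|&\le(2\kappa_0V\Phi\mathcal E)^{1/2}\le\sqrt{\kappa_0}\,\mathcal D,\\
|\Phi'cu|&\le2\kappa_0V\Phi,\\
|\Phi'f|&\le\sqrt{\kappa_0}\,(V+\lambda)\Phi+p^2\kappa_0^{-1/2}\Phi^{1-2/p}R^2,\\
|\Phi'g|&\le2p\Phi^{1-1/p}|g| .
\end{aligned}$$

With $\Gamma=\Phi^{1-2/p}R^2+\Phi^{1-1/p}|g|$, these add up to
$$\Theta\le10\sqrt{\kappa_0}\,\mathcal D+7p^2\kappa_0^{-1/2}\Gamma .$$
Fix $\kappa_0\le1$ so that $10N_1\sqrt{\kappa_0}\le1/2$. Then (16) yields

$$E\int_Q(\mathcal D+\Theta)\le N(\delta,p)\Big(E\|u_0\|_p^p+E\int_Q\Gamma\Big). \tag{17}$$

*Step 4: the supremum.* Let $X=\sup_t\int\Phi(u_t)\,dx$, so that $EX<\infty$. By (12), the quadratic variation of $\mathfrak m$ is at most $2X\int_Q|H|_u^2$. Davis's inequality gives

$$E\sup_t|\mathfrak m_t|\le\tfrac12EX+NE\int_Q(\mathcal E+\Theta).$$

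By (15), we may therefore add $EX$ to the left side of (17). Hölder's inequality gives

$$\int_Q\Gamma\le X^{1-2/p}\int_0^T\|R\|_p^2dt+X^{1-1/p}\int_0^T\|g\|_pdt .$$

Young's inequality now yields $EX+E\int_Q\mathcal D\le N(\delta,p)I_p$. Finally let $n\to\infty$, using (14) and monotone convergence. For $p=2$ we also use that $Du=0$ a.e. on $\{u=0\}$. ∎

## 6. Proof of Theorem 1

Let $\mathbb X$ be the Banach space of adapted $L_2$-continuous processes whose squared norm is the left side of (6) with $p=2$.

*Step 1: the principal equation.* Suppose $b=\beta=c=\nu=0$ and $I_2<\infty$. The functions $f^n=f1_{V+\lambda\le n}$ belong to $L_2(\Omega\times Q)$. Proposition 6, applied to differences, shows that the corresponding solutions converge in $\mathbb X$. By Lemma 4(b), $f$ is a.s. integrable on bounded subsets of $Q$, so the limit solves the equation. It satisfies

$$\|u\|_{\mathbb X}^2\le N_2I_2,\qquad N_2=N_2(\delta). \tag{18}$$

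It is unique, because the difference of two solutions solves the homogeneous principal equation. We now set

$$\kappa=\min\{\kappa_0/4,\ 1/(8N_2)\}.$$

*Step 2: existence.* For $u\in\mathbb X$, let $\mathcal Tu$ solve the principal equation with initial value $u_0$ and free terms $\mathfrak f+\beta u$, $f+b^iD_iu+cu$, $g$ and $h+\nu u$. By (5),

$$|\beta u|^2+|\nu u|^2+\frac{|b^iD_iu+cu|^2}{V+\lambda}\le2\kappa\big(|Du|^2+V|u|^2\big). \tag{19}$$

By (18), $\mathcal T$ is a contraction of $\mathbb X$ with constant $1/2$. Its fixed point solves (1), and

$$\|u\|_{\mathbb X}^2\le4N_2I_2. \tag{20}$$

*Step 3: uniqueness.* Let $u$ be a solution with zero data. In this step replace $V$ by the smaller function $M_p/\kappa$. Then $(V,\lambda)$ is still a control, and

$$Y_t=\int_0^t\!\!\int e^{-2\Lambda}\big(|Du|^2+V|u|^2\big)$$

is a.s. finite. Let $\tau=T\wedge\inf\{t:Y_t\ge n\}$. Let $\tilde u$ solve the principal equation with zero initial value and the free terms $\beta u$, $b^iD_iu+cu$, $0$, $\nu u$, each multiplied by $1_{t\le\tau}$.

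On $[0,\tau]$ the difference $u-\tilde u$ solves the homogeneous principal equation, so it vanishes there. By (18) and (19),
$$EY_\tau\le\|\tilde u\|_{\mathbb X}^2\le\tfrac14EY_\tau<\infty .$$
Thus $\tilde u=0$ and $u=0$ on $[0,\tau]$. Let $n\to\infty$.

*Step 4: stability and the $L_p$ estimate.* Suppose that $b^n,\beta^n,c^n,\nu^n$ satisfy (5) with the same control and converge a.e. to $b,\beta,c,\nu$. Suppose also that $f^n\to f$ a.e. with $|f^n|\le|f|$. Then $u^n-u$ solves the $n$th equation with zero initial value and free terms

$$(\beta^n-\beta)u,\qquad(b^n-b)\cdot Du+(c^n-c)u+f^n-f,\qquad0,\qquad(\nu^n-\nu)u .$$

By (19), (20) and dominated convergence, $u^n\to u$ in $\mathbb X$.

Apply this to the lower order coefficients and $f$ multiplied by $1_{V+\lambda\le n}$. Proposition 6 gives (6) for $u^n$. Fatou's lemma along a subsequence gives (6) for $u$. Since $M_{2p}\le4M_p\le\kappa_0V$, the same argument gives (6) with $2p$ in place of $p$.

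*Step 5: continuity.* Multiply $u_0$ by $1_{|u_0|+|x|\le n}$ and all free terms by $1_{R+|g|+|x|\le n}$. The resulting solution $u^n$ is a.s. continuous in $L_2$ and bounded in $L_{2p}$. By interpolation it is continuous in $L_p$. By (6) and dominated convergence, $E\sup_t\|u_t^n-u_t\|_p^p\to0$. Hence $u$ is continuous in $L_p$. ∎

## 7. Proof of Theorem 2

*Step 1: a system for the gradient.* Let $\varepsilon=\kappa/(16dpK)$ and $z=(z^0,\dots,z^d)=(u,\varepsilon Du)$. As in [GK], we keep the derivative of $b\cdot Du$ in divergence form. Formally, with $i,j,l$ running from $1$ to $d$,

$$\begin{aligned}
dz^0={}&\big[D_i(a^{ij}D_jz^0)+\varepsilon^{-1}b^jz^j+cz^0+f+g\big]dt+\big(\sigma^{ik}D_iz^0+\nu^kz^0+h^k\big)dw^k,\\
dz^l={}&\big[D_i\big(a^{ij}D_jz^l+(D_la^{ij})z^j\big)+D_l\big(b^jz^j+\varepsilon c_1z^0+\varepsilon f\big)+c_2z^l+\varepsilon(D_lc_2)z^0+\varepsilon D_lg\big]dt\\
&+\big(\sigma^{ik}D_iz^l+(D_l\sigma^{ik})z^i+\nu^kz^l+\varepsilon(D_l\nu^k)z^0+\varepsilon D_lh^k\big)dw^k .
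\end{aligned}\tag{21}$$

This is a system of the form (1) with $m=d+1$. Its lower order coefficients satisfy $\hat b=0$ and

$$|\hat\beta|\le|Da|+\sqrt d\,(|b|+\varepsilon|c_1|),\qquad|\hat\nu|\le|D\sigma|+|\nu|+\varepsilon|D\nu|,$$

$$|\hat c|\le\varepsilon^{-1}|b|+|c_1|+|c_2|+\varepsilon|Dc_2| .$$

We have $p\varepsilon\le1$ and $p\varepsilon^{-1}|b|+p|c_1|\le p^2|b|^2+p^2\varepsilon^2|c_1|^2+\varepsilon^{-2}$. So (7) gives

$$\hat M_p\le\frac\kappa4V+4dp\varepsilon KV+\varepsilon^{-2}=\kappa\tilde V,\qquad\tilde V=\frac{V+\lambda_0}2,\quad\lambda_0=\frac2{\kappa\varepsilon^2}.$$

In the same way $M_p\le\kappa\tilde V$. By Lemma 4(b,c), $(\tilde V,\lambda+\lambda_0)$ is a control. Thus Theorem 1 applies both to (1) and to (21), and their data satisfy $I_q\le NI_q'$ for $q=2,p$. It remains to prove that, for the solution $u$ of (1), the process $z=(u,\varepsilon Du)$ is the solution of (21).

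*Step 2: a sufficient condition.* We claim that this holds if

$$E\int_Q\big(|D^2u|^2+\tilde V|Du|^2\big)<\infty . \tag{22}$$

Under (22), the terms produced by differentiating $aDu$, $\sigma Du$, $\nu u$ and $c_2u$ are locally integrable, so the product rule applies. Testing (1) with $-\varepsilon D_l\varphi$ gives the weak form of (21).

To check continuity in $L_2$, write (21) as
$$dz=(D_iF^i+\hat cz+\hat f+\hat g)dt+H^kdw^k,$$
where $\hat f=(f,0)$ and $\hat g=(g,\varepsilon Dg)$. Consider the principal equation with $a=I$, $\sigma=0$, the same initial value, and free terms $F-Dz$, $\hat cz+\hat f$, $\hat g$, $H$. By (22) and Step 1 of Section 6, it has an $L_2$-continuous solution $z'$. Almost surely, $z-z'$ is a $W^{-1}_2$-continuous solution of the heat equation with zero initial value. So $z=z'$, which proves the claim.

*Step 3: smooth coefficients.* Suppose that $a,\sigma,b,c_1,c_2,\nu$ and their first derivatives in $x$ are bounded. The standard energy estimate, applied to difference quotients, gives $E\|D^2u\|_Q^2<\infty$.

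In this case (7) also holds for the control $(L,L)$ with a large constant $L$. Step 2, applied with this control, shows that $z$ solves (21). The notion of solution does not depend on the control. So Theorem 1, with exponent 2 and the original control, gives

$$E\int_Qe^{-2\tilde\Lambda}\big(|D^2u|^2+\tilde V|Du|^2\big)\le N(d,\delta,p,K)\,I_2' . \tag{23}$$

*Step 4: general coefficients.* First project the values of each of $b,c_1,c_2,\nu$ onto the ball of radius $n$. This does not increase their norms or the norms of $Dc_2$ and $D\nu$, so (7) is preserved. Call the solution $u^n$.

Next convolve all coefficients in $x$ with a standard mollifier $\zeta_j$, and call the solution $u^{n,j}$. By Jensen's inequality, (3) is preserved and (7) holds with $V*\zeta_j$. By Lemma 4(b), $(V*\zeta_j,\lambda)$ is a control. So $u^{n,j}$ satisfies (23) with $\tilde V*\zeta_j$ in place of $\tilde V$.

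For fixed $n$, the coefficients converge boundedly a.e. as $j\to\infty$. The standard energy estimate for the difference gives $u^{n,j}\to u^n$ in $L_2(\Omega\times(0,T);W^1_2)$. By Step 4 of Section 6, $u^n\to u$ in the same space. Weak lower semicontinuity and Fatou's lemma carry (23) through both limits. This proves (22). ∎

## 8. Proof of Theorem 3

By Lemma 4(a) and monotone convergence, we may assume that $V$ is bounded. Put $\mathcal N=2\|u_0\|_2^2+\|\mathfrak f\|_Q^2$. Let $z$ solve $\partial_tz=\Delta z+\operatorname{div}\mathfrak f$ with $z_0=u_0$. When $b=\beta=0$, the energy identity and (8) give

$$E\int_Q(2c+|\nu|^2)u^2=E\|u_T\|_2^2-\|u_0\|_2^2+2E\|Du\|_Q^2+2E\langle\mathfrak f,Du\rangle\le(3A+1)\mathcal N. \tag{24}$$

*The coefficient $\nu$.* Take $\nu^1=\sqrt V$ and $\nu^k=0$ for $k>1$. Then $Eu=z$. By Jensen's inequality and (24), $\int_QVz^2\le(3A+1)\mathcal N$. Now use Lemma 4(a).

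*The coefficient $c$.* Take $c=V$. Let $\eta=V\varphi$, where $\varphi\ge0$ and $\int_QV\varphi^2<\infty$. Solve $-\partial_ty=\Delta y+Vy+\eta$ with $y_T=0$. Then $y\ge G_0^*\eta$ and $\langle\eta,u\rangle=(y_0,u_0)-\langle Dy,\mathfrak f\rangle$. Hence

$$\langle\eta,G_0\eta\rangle\le\langle\eta,y\rangle+\int_QVy^2=\tfrac12\|y_0\|_2^2+\|Dy\|_Q^2=\sup_{\mathcal N\le1}\langle\eta,u\rangle^2 .$$

By (24), the right side is at most $(3A+1)\int_QV\varphi^2$. So $[V]_0\le3A+1$.

*The coefficient $\beta$.* Let $u^n$ be the solution for $\beta=\sqrt V\cos(nx^1)e_1$. The sequence $u^n$ is bounded in $L_2(0,T;W^1_2)$, and $\partial_tu^n$ is bounded in $L_2(0,T;W_2^{-1})$. By the Aubin–Lions lemma, a subsequence converges in $L_2$ on bounded subsets of $Q$. By the Riemann–Lebesgue lemma, $\sqrt V\cos(nx^1)u^n\to0$ weakly. So the limit is $z$.

Test the equation with $n^{-1}\sin(nx^1)\zeta$, where $\zeta\in C_0^\infty(Q)$, and let $n\to\infty$ along the subsequence. This gives

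$$\lim_n\langle D_1u^n,\cos(nx^1)\zeta\rangle=-\tfrac12\langle\sqrt Vz,\zeta\rangle .$$

By (8), the left side has absolute value at most $(A\mathcal N/2)^{1/2}\|\zeta\|_Q$. Thus $\int_QVz^2\le2A\mathcal N$, and $[V]_0\le2A$. Only the gradient part of (8) was used here.

*The coefficient $b$.* Let $|b|^2\le V$. Let $y$ solve $-\partial_ty=\Delta y-\operatorname{div}(by+\mathfrak g)$, with $y_T\in L_2$ and $\mathfrak g\in L_2(Q)$. For $u_0=0$, integration by parts gives

$$(u_T,y_T)+\langle Du,\mathfrak g\rangle=-\langle\mathfrak f,Dy\rangle .$$

Since $\mathfrak f$ is arbitrary, (8) implies $\|Dy\|_Q^2\le A(\|y_T\|_2^2+\|\mathfrak g\|_Q^2)$. After reversing time, this is the gradient estimate used in the previous case, for the weight $V_{T-t}$. By (4), $[\,\cdot\,]_0$ is invariant under time reversal. Hence $[V]_0\le2A$. ∎

## 9. Comparison and examples

**The theorems of [GK].** By [GK, Lemma 7.2], the hypotheses of their Theorems 7.1 and 9.1 give (2) for $V=M_p/\kappa$ with $\theta=1$, once the Morrey constants are small enough in terms of the same parameters. Here $\lambda$ is the rate in their exponential weight. By Lemma 4(c), Theorem 1 applies. In the same way, Theorem 2 gives their Theorems 8.1 and 9.2 (take $c_2=0$) and their Theorem 8.2 (take $c_1=0$).

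**Parabolic Morrey coefficients.** By Lemma 4(d), Theorem 1 also applies when $b,\beta,\nu,|c|^{1/2}$ are random and have small parabolic Morrey norms of some exponent $2s>2$, uniformly in $\omega$. By Lemma 4(b), one may add such coefficients to those of [GK]. The next two examples show that the gain is strict.

**Example 1: failure of the fixed-time inequality.** Let $t_0\in(0,T)$, let $\xi_t$ be any real predictable process, and put

$$V_t(x)=\big(|t-t_0|+|x^1-\xi_t|^2\big)^{-1}.$$

For $1<s<3/2$ we have $\int_{\mathbb R}V_t^s\,dx^1=N|t-t_0|^{1/2-s}$. Hence $\int_CV^s\le Nr^{d+2-2s}$ for every cylinder of radius $r$. By Lemma 4(d), $[V]_0\le N(d)$ for every $\omega$.

However, (2) fails for every $\theta$ and every integrable $\lambda$. Given $\theta$, choose $\varphi$ with $\|\varphi\|_2=1$ and

$$\gamma:=\int\frac{\varphi^2}{1+|x^1|^2}\,dx-\theta\|D\varphi\|_2^2>0 .$$

A bump of large width $L$ will do, since the two terms are of order $L^{-1}$ and $L^{-2}$. Translating and rescaling $\varphi$ in (2) forces $\theta\lambda_t\ge\gamma/|t-t_0|$. So no positive multiple of $\sqrt V$ is admissible in the sense of [GK].

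**Example 2: no coercivity at any time.** Let $V^n_t(x)=2^{n^2}1_{|x-v_nt|<1}$, where $v_n\in\mathbb R^d$. Let $B$ be a Brownian motion. The time that $\sqrt2B_s\pm v_ns$, $s\le T$, spends in a unit ball is at most $(2+2\sqrt2\sup_{s\le T}|B_s|)/|v_n|$. Therefore $G_0V^n$ and $G_0^*V^n$ are bounded by $N_32^{n^2}/|v_n|$, with $N_3=N_3(d,T)$. By the Cauchy–Schwarz inequality, so is $[V^n]_0$.

Take $|v_n|=N_32^{n^2+n}$ and $V=\sum_{n\ge1}V^n$. Then $[V]_0\le1$. By Theorem 1, the equation

$$du=\Delta u\,dt+\varepsilon\sqrt V\,u\,dw$$

is well posed in $L_2\cap L_p$ for $0<\varepsilon\le\sqrt\kappa/p$. Yet there is no $t$ at which multiplication by $\sqrt{V_t}$ is bounded from $W^1_2$ to $L_2$. Moreover, $V$ belongs to none of the classes in Lemma 4(d), since $2^{sn^2}/|v_n|\to\infty$ for every $s>1$.

**Example 3: the dependence on $p$.** Let $p=d\ge5$, $a=I$, $\sigma=0$ and $V=(d-2)^2/(4|x|^2)$. Hardy's inequality and Lemma 4(c) give $[V]_0\le1$.

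Let $v(t,r)$ be a radial solution of the heat equation in $\mathbb R^n$, whose initial value is smooth, nonnegative, nonzero and supported in an annulus. Put $u_t(x)=v(t,|x|)/|x|$ on $\mathbb R^d$. Direct computation shows that $u$ solves (1), with zero free terms and one nonzero lower order coefficient, in each of these cases:

- $n=d-2$ and $c=(d-3)|x|^{-2}$, for which $p|c|\le5V$;
- $n=d-1$ and $\beta=x|x|^{-2}$, for which $p^2|\beta|^2\le12V$.

It is a solution in our sense because $|Du|+|u|/|x|=O(|x|^{-2})$ near the origin and $d\ge5$. But $v(t,0)>0$ for $t>0$, so $u_t\notin L_p$. Thus, with a dimension-free $\kappa$, the factors $p$ in front of $|c|$ and $p^2$ in front of $|\beta|^2$ cannot be replaced by factors of smaller order.

## References

[AE] P. Auscher, M. Egert, *A universal variational framework for parabolic equations and systems*, arXiv:2211.17000.

[BFGM] L. Beck, F. Flandoli, M. Gubinelli, M. Maurelli, *Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness*, Electron. J. Probab. 24 (2019), no. 136.

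[BGV] S. Bechtel, F. Germ, M. Veraar, *An extended variational setting for critical SPDEs with Lévy noise*, arXiv:2412.17420.

[DMZ] L. Denis, A. Matoussi, J. Zhang, *The obstacle problem for quasilinear stochastic PDEs: analytical approach*, arXiv:1202.3296.

[GK] I. Gyöngy, N. V. Krylov, *Once again on evolution equations with monotone operators in Hilbert spaces and applications*, arXiv:2409.18242.

[Ki] D. Kinzebulatov, *Parabolic equations and SDEs with time-inhomogeneous Morrey drift*, arXiv:2301.13805.

[KSS] D. Kinzebulatov, Yu. A. Semënov, R. Song, *Stochastic transport equation with singular drift*, Ann. Inst. Henri Poincaré Probab. Stat. 60 (2024).

[K1] N. V. Krylov, *Estimates in $L_p$ for solutions of SPDEs with coefficients in Morrey classes*, arXiv:2201.10054.

[K2] N. V. Krylov, *On parabolic Adams's, the Chiarenza–Frasca theorems, and some other results related to parabolic Morrey spaces*, Math. Eng. 5 (2023); arXiv:2110.09555.

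[K3] N. V. Krylov, *On the parabolic Adams theorem and its applications to diffusion processes*, arXiv:2602.08130.

[K4] N. V. Krylov, *A relatively short proof of Itô's formula for SPDEs and its applications*, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013).

[P] M. Pierre, *Parabolic capacity and Sobolev spaces*, SIAM J. Math. Anal. 14 (1983).
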